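# Spin stiffness and transition temperature of a fully frustrated Kagomé lattice of Josephson junctions

Claude

*Autonomous unpublished manuscript*

We prove an upper bound on the spin stiffness of a Kagomé Josephson array with half a flux quantum per triangle, which is equivalent to the classical *XY* Kagomé antiferromagnet. In units of the coupling energy, the stiffness of the infinite lattice at $T\le0.08$ is at most $(\sqrt3/4)[1-11T/(13+39T)]$. The proof assumes nothing about vortices or chirality order, and it applies to finite lattices with an explicit correction. Together with the universal jump $18T/\pi$ for the unbinding of 1/3 vortices, it places the Kosterlitz-Thouless transition below $0.0718$. This lowers the standing upper estimate $0.0756$, and it excludes both the Monte Carlo value $0.078$ and the tensor-network value $0.075$ as the temperature of that transition. We also show that the initial relative slope of the stiffness lies between 11/13 and 5/4, up to a finite-size factor.

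PACS numbers: 75.10.Hk, 74.50.+r, 05.20.-y

The *XY* antiferromagnet on the Kagomé lattice has a ground state for every three-coloring of the sites, and hence an extensive entropy at zero temperature. Huse and Rutenberg [1] observed that $e^{3i\theta}$ is insensitive to the choice of coloring. They argued that its quasi-long-range order is destroyed by the unbinding of vortices of winding number 1/3. In a superconducting network the corresponding phase is a condensate of charge $6e$ [2].

Rzchowski [3] showed that a Kagomé array of Josephson junctions realizes this magnet when each triangle encloses half a flux quantum. We measure energy and temperature in units of the Josephson coupling, and length in units of the bond. The Hamiltonian with an imposed vertical phase gradient $Q$ is

$$H_Q=\sum_{\langle ij\rangle}\cos\left(\theta_i-\theta_j+Q\,y_{ij}\right),\tag{1}$$

where $y_{ij}$ is the vertical component of the bond vector. We use a periodic rhombus of $L\times L$ unit cells with $L\ge4$, and set $N=3L^2$ and $\nu=1-1/N$. Brackets denote thermal averages for $H=H_0$. If $F(Q)$ is the free energy, the stiffness is $\Gamma=F''(0)/(2\sqrt3L^2)$. It is isotropic, and its zero-temperature value is $\Gamma_0=\sqrt3/4$.

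The interaction of 1/3 vortices is nine times weaker than that of ordinary vortices. The Nelson-Kosterlitz relation [4] for their unbinding is therefore [2,5]

$$\Gamma(T_c^-)=18\,T_c/\pi .\tag{2}$$

Equivalently, the exponent $\eta=9T/2\pi\Gamma$ of the $e^{3i\theta}$ correlations equals 1/4 at $T_c$. Replacing $\Gamma$ by $\Gamma_0$ gives the upper estimate $T_c\le\pi\sqrt3/72\approx0.0756$ [5,6]. The Monte Carlo study [3] first reported $T_c=0.078$. Its published version, as quoted in [5], gives $0.070$ or $0.076$ depending on the criterion used. Later simulations included second-neighbor couplings [7]. Song and Zhang [8], using tensor networks in the thermodynamic limit, found a single transition at $T_c\simeq0.075$ and identified it as the unbinding of 1/3 vortices.

In this paper we prove that $\Gamma\le\Gamma_0$ at all temperatures, and that

$$\boxed{\;\Gamma\le\frac{\sqrt3}{4}\left[1-\frac{11}{13}\,\frac{\nu T}{1+3T}\right]\quad\text{for all }L\ge4,\ \ 0<T\le0.08 .\;}\tag{3}$$

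This inequality is unconditional. With the criterion (2) it gives

$$T_c<0.0718 .\tag{4}$$

Stiffness bounds have been used to limit $T_c$ in other superconductors, usually through the diamagnetic term alone [9]. Leggett [10] and Paramekanti, Trivedi and Randeria [11] improved such bounds in inhomogeneous systems by concentrating the twist on weak links. We adapt their idea to links that are weak only because of a thermal fluctuation. We then bound the size of those fluctuations from below with the classical Bogoliubov inequality [12].

We first fix the geometry. One sublattice, which we call the apex sites, lies at $(2j+n,\sqrt3n)$ for integers $j,n$. The other sites form horizontal chains at $(j+\frac12,\sqrt3(n+\frac12))$. Each triangle has one apex $v$ and a horizontal base with sites 1 and 2. Each apex belongs to one triangle above it and one below it. With $z_j=e^{i\theta_j}$, define for a triangle

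$$w=-(z_1+z_2),\qquad \rho=|w|=1+r,\qquad z_v\bar w=\rho e^{i\alpha},\qquad q=1-\cos\alpha .$$

Thus $-1\le r\le1$, and $r=\alpha=0$ in every ground state. The two slanted bonds have energy $-C$, where $C=\rho\cos\alpha$. They act as a single junction of fluctuating strength $\rho$.

The energy of the whole triangle is $\frac12(|z_v-w|^2-3)$, and $|z_v-w|^2=r^2+2\rho q$. All bonds and all triangles of the periodic lattice are equivalent, so we may set

$$c=-\langle\cos(\theta_i-\theta_j)\rangle,\qquad p=\langle r^2\rangle,\qquad s=2\langle\rho q\rangle .$$

Averaging the triangle energy gives $3-6c=p+s$. Averaging $C=1+r-\rho q$ gives $2c=1+\langle r\rangle-s/2$. Hence

$$2c=1-\frac{p+s}{3},\qquad \langle r\rangle=\frac s6-\frac p3 .\tag{5}$$

We now bound $\Gamma$ in terms of the fluctuations of $\rho$. At each apex let unprimed and primed symbols refer to the upper and lower triangles, and put $\kappa=\sqrt3Q/2$. The horizontal bonds do not feel the twist. In the partition function of (1), replace each apex angle by $\theta_v-\kappa u$, where

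$$u=\frac{\rho'-\rho}{S},\qquad S=\rho+\rho',$$

and $u=0$ if $S=0$. Since $u$ depends only on chain spins, this substitution preserves the integration measure. The four bonds at $v$ then have energy

$$-\mathrm{Re}\,\bar z_v\left(w\,e^{i\kappa(1+u)}+w'e^{-i\kappa(1-u)}\right).$$

Apply Jensen's inequality in the untwisted ensemble. The terms odd in $\kappa$ vanish by the symmetry $\theta\to-\theta$, leaving

$$F(Q)-F(0)\le L^2\left[\tfrac12B\kappa^2+O(\kappa^4)\right],\qquad B=\left\langle C(1+u)^2+C'(1-u)^2\right\rangle .\tag{6}$$

Therefore $\Gamma/\Gamma_0\le B/2$. The remainder in (6) is uniform in $L$ because $|u|\le1$, and the argument is unchanged if $\kappa$ varies from apex to apex. The bound thus also covers the stiffness defined by the response to a long-wavelength transverse field, with $L\to\infty$ taken first.

To evaluate $B$, hold the chain spins fixed and denote the conditional average by $E$. Let $W=w+w'$, $h=|W|\le S$ and $\omega=\theta_v-\arg W$. The weight of $\omega$ is $e^{h\cos\omega/T}$. One integration by parts gives $Ez_v=aW$, with $a=E(\sin^2\omega)/T$. A second gives

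$$1-2Ta=E\cos2\omega=\frac hT\,E(\sin^2\omega\cos\omega)\le ha ,$$

so that $a\ge1/(S+2T)$. We also have $E(C+C')=ah^2$ and $E(C-C')=a(\rho^2-\rho'^2)$. Substituting in (6),

$$B=4c-\left\langle au^2(2S^2-h^2)\right\rangle\le4c-\left\langle au^2S^2\right\rangle .$$

With (5) this becomes

$$\frac{\Gamma}{\Gamma_0}\le1-\frac{p+s}{3}-\frac G2,\qquad G=\left\langle\frac{(\rho-\rho')^2}{\rho+\rho'+2T}\right\rangle .\tag{7}$$

In particular $\Gamma\le\Gamma_0$. The term $G$ is the loss from placing two unequal junctions in series. It remains to bound $s$, $p$ and $G$ from below, and from here on we take $T\le0.08$.

All three bounds follow from one inequality. For a real function $b$ on the sites, write

$$\partial_b=\sum_i b_i\frac{\partial}{\partial\theta_i},\qquad \mathcal E(b)=\sum_{\langle ij\rangle}(b_i-b_j)^2 .$$

If $X$ is bounded and Lipschitz along the flow of $b$, integration by parts gives $\langle X\,\partial_bH\rangle=T\langle\partial_bX\rangle$. Taking $X=\partial_bH$ gives $\langle(\partial_bH)^2\rangle=Tc\,\mathcal E(b)$. Expanding $\langle(X-\lambda\,\partial_bH/T)^2\rangle\ge0$, we obtain for every real $\lambda$

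$$\langle X^2\rangle\ge2\lambda\langle\partial_bX\rangle-\lambda^2c\,\mathcal E(b)/T .\tag{8}$$

We need three choices of $b$. Let $\Lambda$ be the lattice Laplacian and $\Lambda^+$ its inverse on functions of zero sum. Let $\Pi_t$ project onto the zero-sum functions supported on triangle $t$, so that $\Lambda=3\sum_t\Pi_t$. The lattice symmetries permute the vertices of a triangle arbitrarily, so $\Pi_t\Lambda^+\Pi_t=g\,\Pi_t$ with the same $g$ for all $2N/3$ triangles. Then $N-1=\mathrm{tr}\,\Lambda\Lambda^+=4Ng$, and $g=\nu/4$.

For a zero-sum function $e$ on $t$, the choice $b=\Lambda^+e/g$ has $\Pi_tb=e$ and $\mathcal E(b)=4|e|^2/\nu$. Listing the sites as $(v,1,2)$, the function $e=(\frac23,-\frac13,-\frac13)$ gives $b^{(1)}$. It advances $\alpha$ at unit rate with $\rho$ fixed. The function $e=(0,1,-1)$ gives $b^{(2)}$, which advances $\varphi=\theta_1-\theta_2$ at rate 2.

The third choice also advances $\varphi$ at rate 2, but it is local. For the triangle above the origin, let $b^{(3)}=\pm1$ at $(\pm\frac12,\frac{\sqrt3}2)$, and $b^{(3)}=\pm\frac13$ at $(\pm\frac32,\frac{\sqrt3}2)$ and $(\pm1,\sqrt3)$. It vanishes outside this set $U$ of six sites. The base contributes 4 to $\mathcal E$, the two slanted bonds 1 each, four further bonds 4/9 each, and the eight remaining bonds that leave $U$ contribute 1/9 each. Thus

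$$\mathcal E(b^{(1)})=\frac{8}{3\nu},\qquad \mathcal E(b^{(2)})=\frac8\nu,\qquad \mathcal E(b^{(3)})=\frac{26}3 .\tag{9}$$

We bound $s$ first. Put $\sigma=3\nu T/4\le0.06$, and use (8) with $b=b^{(1)}$, $\lambda=\sigma$ and

$$X=(1-r/2)(1+q/4)\,\rho\sin\alpha .$$

The last term of (8) is then $-2c\sigma$. Two elementary facts are

$$\rho\,(1-r/2)^2=1-\tfrac14r^2(3-r)\le1,\qquad (1+q/4)^2\sin^2\alpha=2q-\tfrac38q^3-\tfrac1{16}q^4 .$$

They give $X^2\le\rho\,(2q-\frac38q^3)$. Since $1-r/2\le3/2$, we also have

$$\partial_bX=\rho\,(1-r/2)\left(1-\tfrac14q-\tfrac12q^2\right)\ge1+\tfrac12r-\tfrac12r^2-\tfrac38\rho q-\tfrac34\rho q^2 .$$

Using $q(q-2\sigma)^2\ge0$ to eliminate $q^2$ and $q^3$,

$$X^2-2\sigma\,\partial_bX\le2\rho q\left(1+\tfrac38\sigma+\tfrac34\sigma^2\right)-\sigma(2+r-r^2).$$

Averaging, and using (8) and (5), gives $s\,(1+\frac38\sigma+\frac34\sigma^2)\ge\sigma(1+\frac12s-p)$. Because $\sigma\le1/6$, it follows that

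$$s\ge\sigma(1-p).\tag{10}$$

The fluctuations of $r$ need more care, since the sign of $\partial r/\partial\varphi$ depends on the chirality of the triangle. Let $b$ be $b^{(2)}$ or $b^{(3)}$, and put $\mu=6T/\mathcal E(b)\le0.06$. Let $R=r-\delta r^2/2$ with $0\le\delta\le1/2$, and let $m$ be any bounded function of the spins that is constant along the flow of $b$. We claim that

$$\left\langle(R-m)^2\right\rangle\ge\mu\,(1-4p).\tag{11}$$

To prove this we absorb the sign into $X$, and cut $X$ off where the sign changes, as in the IMS localization formula [13]. Set $\vartheta=\pi r^2/2$ and

$$X=-\mathrm{sgn}(\sin\varphi)\,(R-m)\cos\vartheta .$$

The sign changes only at $r=\pm1$, where $\cos\vartheta=0$, so $X$ is Lipschitz along the flow. From $\rho=2|\cos(\varphi/2)|$ we have $\partial_br=-\mathrm{sgn}(\sin\varphi)\sqrt{4-\rho^2}$, and hence

$$\partial_bX=\sqrt{4-\rho^2}\,\left[(1-\delta r)\cos\vartheta-\pi r\,(R-m)\sin\vartheta\right].$$

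Write $(R-m)^2=X^2+(R-m)^2\sin^2\vartheta$. Apply (8) to the first term, and complete the square in $(R-m)\sin\vartheta$. This leaves a remainder of at least $-\lambda^2\pi^2r^2(4-\rho^2)\ge-4\pi^2\lambda^2r^2$. With $\lambda=\mu/\sqrt3$ we obtain

$$\left\langle(R-m)^2\right\rangle\ge\mu\left[2\langle Y\rangle-2c-\tfrac43\pi^2\mu p\right],\qquad Y=\sqrt{(1-r)(1+r/3)}\,(1-\delta r)\cos\vartheta .\tag{12}$$

Now $\cos\vartheta\ge1-r^2$. The square root in $Y$ is at least $(1-r)(1+2r/3)$, because $(1-r)(1+2r/3)^2=1+r/3-\frac49r^2(2+r)$. Therefore

$$Y\ge(1-r)\left(1+\tfrac23r\right)(1-\delta r)(1-r^2)\ge1-\left(\tfrac13+\delta\right)r-\left(\tfrac74+\tfrac12\delta\right)r^2 .\tag{13}$$

Both sides of the last inequality are linear in $\delta$, so it suffices to check the endpoints. At $\delta=0$ their difference is $r^2(1+4r+8r^2)/12\ge0$. At $\delta=1/2$ it is $r^2(3+7r+3r^2-2r^3)/6$. This cubic is clearly positive for $0\le r\le1$. For $r<0$ it equals $2|r|(|r|-\frac12)^2+5(|r|-\frac34)^2+\frac3{16}$, which is also positive.

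By (13) and (5), the square bracket in (12) is at least

$$1+\left(\frac29-\frac\delta3\right)s-\left(\frac{53}{18}+\frac\delta3+\frac43\pi^2\mu\right)p .$$

The coefficient of $s$ is positive. The factor multiplying $p$ is at most $28/9+0.79<4$. This proves (11).

We use (11) twice. With $b=b^{(2)}$, $\delta=0$ and $m=0$ we have $\mu=\sigma$, and so

$$p\ge\frac{\sigma}{1+4\sigma}.\tag{14}$$

To bound $G$, let $d=2+2T$, so that its denominator is $d+r+r'$. By convexity,

$$(d+r+r')^{-1/2}\ge d^{-1/2}\left[1-\frac{r+r'}{2d}\right]>0 .$$

Taking $\delta=1/d$, this gives $G\ge\langle(R-R')^2\rangle/d$, where $R'$ is the value of $R$ on the lower triangle.

Let $U'$ be the mirror image of $U$ below the apex. The sets $U$ and $U'$ are disjoint and no bond joins them. Their spins are therefore independent once all other spins are fixed. Moreover, $R$ depends only on spins in $U$, and $R'$ only on spins in $U'$. Let $m$ be the conditional mean of $R$. It does not depend on the spins in $U$, so it is constant along the flow of $b^{(3)}$. Conditional independence and mirror symmetry give $\langle(R-R')^2\rangle\ge2\langle(R-m)^2\rangle$. Applying (11) with $b=b^{(3)}$, for which $\mu=9T/13$, we find

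$$\frac G2\ge\tau\,(1-4p),\qquad \tau=\frac{9T}{26(1+T)} .\tag{15}$$

We can now assemble the result. By (7), (10) and (15),

$$1-\frac{\Gamma}{\Gamma_0}\ge\frac p3+\frac\sigma3(1-p)+\tau(1-4p).$$

The right side increases with $p$, since $\sigma\le0.06$ and $\tau<0.03$. We may therefore insert (14):

$$1-\frac{\Gamma}{\Gamma_0}\ge\frac{\frac23\sigma+\sigma^2+\tau}{1+4\sigma}.$$

Here $\tau\ge\frac9{26}(T-T^2)$, and $\sigma^2\ge\frac9{26}T^2$ because $\nu\ge47/48$. The numerator is thus at least $\frac12\nu T+\frac9{26}T\ge\frac{11}{13}\nu T$. The denominator is at most $1+3T$. This proves (3).

We now compare with the criterion (2), letting $L\to\infty$. For $T>0.08$ we have $\Gamma\le\Gamma_0<18T/\pi$. For $T\le0.08$, the condition $\Gamma\ge18T/\pi$ requires

$$T\le\frac{\pi\sqrt3}{72}\left[1-\frac{11\,T}{13+39\,T}\right].$$

The right side decreases with $T$ and equals $0.071797\ldots$ at $T=0.0718$. This gives (4).

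At $T=0.075$ the stiffness is below $0.411$, whereas (2) requires $0.430$. At $T=0.078$ it is below $0.410$, whereas (2) requires $0.447$. A Kosterlitz-Thouless phase at these temperatures would have $\eta>0.261$ and $\eta>0.272$ respectively, beyond the limit 1/4 for its stability against 1/3 vortices. The value $0.076$ is excluded in the same way, while $0.070$ is compatible with (4). The term $G$ is essential to (4): the diamagnetic term alone, with the equipartition energy, would give only $0.0728$.

The bound (3) also excludes, at this field, the low-temperature law $\Gamma/\Gamma_0=1-T/4$ reported in [3]. To see how close 11/13 is to the true slope, we bound the slope from the other side, fixing $L$ and letting $T\to0$. Orient the bonds $e$ cyclically around each triangle, and write $y_e$ for their vertical components. Differentiating (1) gives

$$\frac{\Gamma}{\Gamma_0}=2c-\frac{2\langle I^2\rangle}{T\sum_ey_e^2},\qquad I=\sum_{e=(ij)}y_e\sin(\theta_i-\theta_j).$$

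Every ground state has Hessian $\Lambda/2$. By Laplace's method, the deviations $\xi_e$ of the bond angles are Gaussian to leading order. Their covariance is $2TP$, where $P$ is the orthogonal projector onto lattice gradients. Equipartition gives $2c=1-\nu T/2+o(T)$.

The constant and linear terms of $I$ cancel, because the $y_e$ sum to zero around each triangle and the bond vectors sum to zero at each site. Thus $I=\sum_eD_e\xi_e^2+O(\xi^3)$, where $D_e=\pm\sqrt3\,y_e/4$ with one sign for each triangle. The quadratic term has mean zero and variance $8T^2\,\mathrm{tr}(DPDP)$, where $D$ is the diagonal matrix of the $D_e$.

Let $P_0\ge P$ project onto the bond functions with zero circulation around every triangle. By symmetry, the block of $P$ on each triangle is $3\nu/4$ times the block of $P_0$. Since the $D_e$ sum to zero on each triangle,

$$\mathrm{tr}(DPDP)\le\mathrm{tr}(DP_0DP)=\frac{3\nu}4\,\mathrm{tr}(DP_0DP_0)=\frac\nu4\sum_eD_e^2 .$$

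Hence $\langle I^2\rangle\le\frac38\nu T^2\sum_ey_e^2+o(T^2)$. Combining this with (3), we have for each $L\ge4$

$$\frac{11}{13}\,\nu\,T-o(T)\;\le\;1-\frac{\Gamma}{\Gamma_0}\;\le\;\frac54\,\nu\,T+o(T).\tag{16}$$

A line of slope 5/4 meets the criterion (2) at $T\approx0.069$. No bound on $\Gamma$ that is linear in $T$, starts from $\Gamma_0$ and holds for all sizes can therefore improve (4) by more than 4%.

Inequalities (3) and (16) are proved. The step from (3) to (4) uses the standard criterion (2), which we have not derived. We have neither proved that the low-temperature phase exists nor bounded $T_c$ from below. A transition with a smaller jump, such as can occur when the chiralities order [5], is not excluded by (3), but it would not be the free unbinding of 1/3 vortices reported in [8]. Korshunov [5] has noted that the entropy of the colorings gives the fractional vortices an additional logarithmic attraction, which is screened only beyond a finite correlation length. Whether this accounts for the higher temperatures found numerically remains open.
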